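\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lb}{\varLambda}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Determining wavenumbers for the 2D NSE]{Determining wavenumbers and
Kraichnan's number for the 2D Navier-Stokes equation: a short proof and a
correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a time average of the Cheskidov--Dai wavenumber is
determining for the 2D Navier-Stokes equation. One integration by parts and
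H\"older's inequality replace the paraproduct estimates. The average must be
corrected: we use the $L^4$ mean in time, and we show that the original
statement, with the $L^1$ mean, is false for some smooth time-dependent forces.
The bound on the number of determining modes by the square of Kraichnan's number
is unaffected. We prove it with one absolute constant for all intermittency
dimensions.

\bigskip

KEY WORDS: Navier-Stokes equations, determining wavenumber, Kraichnan's number,
intermittency, Kolmogorov flow.

CLASSIFICATION CODE: 35Q30, 37L30.
\end{abstract}

\maketitle

\section{Introduction}

Let the velocity $u$ and the pressure $p$ solve the Navier-Stokes equation (NSE)
\begin{equation}\label{nse}
\left\{
\begin{array}{l}
u_t+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f,\\
\nabla\cdot u=0,
\end{array}
\right.
\end{equation}
in the periodic box $\T^2=[0,L]^2$, with initial velocity in $L^2$. The force
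$f\in L^2_{\rm loc}([0,\infty);L^2)$ has zero spatial mean and may depend on
time. This note is about how many Fourier modes are needed to determine the long
time behavior of $u$.

Foias and Prodi \cite{FP} discovered that finitely many are enough. Their number
$N$ was estimated in \cite{FMTT}, and Jones and Titi \cite{JT} obtained
$N\lesssim G$ in the periodic case, where $G$ is the Grashof number. Ilyin and
Titi \cite{IT} found explicit constants by working with the vorticity. The
dimension of the global attractor obeys the smaller bound $G^{2/3}$, up to a
logarithm \cite{CFT}. Kraichnan's theory \cite{Kr} predicts that the relevant
modes are those below the dissipation wavenumber $\kappa_\eta$.

To justify this prediction, Cheskidov and Dai \cite{CD} attached a wavenumber
$\lb_u(t)$ to each solution; see \cite{CD3,CDK,CP} for three-dimensional
counterparts. We recall its definition, unchanged, in Section~\ref{sec-def}.
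With $\av{\cdot}$ denoting the time average, put
\[
\bar\lb_\alpha(u)=\av{\lb_u^\alpha}^{1/\alpha},\qquad \alpha\ge1 .
\]
Let $\lambda_Q=2^Q/L$ for an integer $Q\geq0$, and let $u_{\le Q}$ be the
corresponding Littlewood-Paley truncation. We call $\lambda_Q$
\emph{determining for $u$} if, for every solution $v$ of \eqref{nse} with the
same force,
\begin{equation}\label{low}
\lim_{t\to\infty}\|u(t)_{\le Q}-v(t)_{\le Q}\|_{L^2}=0
\end{equation}
implies $\lim_{t\to\infty}\|u(t)-v(t)\|_{L^2}=0$.

The main theorem of \cite{CD}, Theorem~1.3 there, asserts that $\bar\lb_1(u)$ is
determining. \emph{This statement needs a correction.} The last step of its
proof \cite[Subsection~5.3]{CD} uses
$\av{\lb_u^{4+2\delta}}\le\av{\lb_u}^{4+2\delta}$, where $0<\delta<1$, while
Jensen's inequality goes the other way. Without that step, the argument applies
to $\bar\lb_{4+2\delta}(u)$. We prove the following stronger form of the
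corrected statement.

\begin{Theorem}\label{thm}
Let $u$ be a solution of \eqref{nse}. Every
$\lambda_Q\ge\frac19\bar\lb_4(u)$ is determining for $u$.
\end{Theorem}

In particular, the assertion of \cite{CD} holds as printed whenever
$\bar\lb_4(u)\le9\bar\lb_1(u)$. We do not prove it in general, because it is
false in the class of forces admitted in \cite[Section~3]{CD}.

\begin{Theorem}\label{thm-ex}
Let $1\le\alpha<3$ and $Q\ge0$. Fix any values of $L$, $\nu$, the averaging
time $T$, and the parameters $\sigma$, $c_0$ in the definition of $\lb_u$. There
are a smooth force with zero mean, bounded together with all its derivatives,
and two smooth solutions $u,v$ of \eqref{nse} such that
\[
\bar\lb_\alpha(u),\ \bar\lb_\alpha(v)\le2\lambda_0,\qquad
u_{\le Q}\equiv v_{\le Q}\equiv0,\qquad
\inf_{t\ge0}\|u(t)-v(t)\|_{L^2}>0 .
\]
\end{Theorem}

As $Q$ is arbitrary, no fixed multiple of $\bar\lb_1$ is determining in general,
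however it is rounded to a dyadic value. Nevertheless, the conclusion for which
$\bar\lb_1$ was introduced is true. Let $d\in[0,2]$ be the intermittency
dimension of $u$ and $\kappa_\eta$ its Kraichnan number, both as in \cite{CD}
(see Section~\ref{sec-long}).

\begin{Theorem}\label{thm-K}
There is an absolute constant $C$ such that, for any solution $u$ of \eqref{nse}
with zero mean, every $\lambda_Q\ge C\kappa_\eta$ is determining for $u$.
\end{Theorem}

With $\kappa_0=2\pi/L$ and the usual averaging time, this gives
\begin{equation}\label{N}
N\lesssim1+(\kappa_\eta/\kappa_0)^2\lesssim1+G^{\frac4{d+4}},
\qquad 0\le d\le2 .
\end{equation}
These are the bounds stated in \cite{CD}, without the additional factor that
appears there for small $d>0$.

The proof of Theorem~\ref{thm} is in Section~\ref{sec-pf} and depends only on
the elementary Lemma~\ref{le-X}. In \cite{CD} the nonlinear term is divided by
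Bony's paraproduct into eleven pieces, and each piece is estimated twice, once
for each norm in the definition of $\lb_u$. We cut the vorticity of $u$ once, at
$\lb_u(t)$, and leave the difference of the two solutions whole. A single use of
H\"older's inequality then covers both norms.

The tools are classical. The enstrophy estimate for a difference of solutions is
the method of \cite{JT}. The two ways of bounding the nonlinear term, by the
gradient of the vorticity or by the vorticity itself, are used separately in
\cite[Sections~2 and~3]{IT}. The idea of cutting at $\lb_u(t)$ is that of
\cite{CD,CD3,CDK}. Theorems~\ref{thm-K} and~\ref{thm-ex} are proved in
Sections~\ref{sec-est} and~\ref{sec-ex}.

Our example is driven by short pulses, so we leave open the following

\begin{Question}
Is $\bar\lb_1(u)$ determining when the force does not depend on time?
\end{Question}

\section{Preliminaries}

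\subsection{Notation}
We abbreviate $\|\cdot\|_{L^r}$ to $\|\cdot\|_r$. The constants implicit in
$\lesssim$ are absolute. Fourier series are written as
$g=\sum_\xi\hat g(\xi)e^{i\xi\cdot x}$, where $\xi=2\pi k/L$ and $k\in\Z^2$.

We use the standard regularity of solutions of the 2D NSE \cite{FMRT}: on each
compact subinterval of $(0,\infty)$ one has $u\in C_tH^1\cap L^2_tH^2$ and
$u_t\in L^2_tL^2$. Thus the enstrophy of a solution, or of a difference of
solutions, is locally absolutely continuous, and the differential relations
below hold for almost every $t>0$.

\subsection{Littlewood-Paley decomposition}
Fix a smooth radial function $\chi\geq0$ with $\chi(k)=1$ for $|k|\le\frac34$
and $\chi(k)=0$ for $|k|\ge1$. For $q\ge-1$, define $g_{\le q}$ by the Fourier
multiplier $\chi(2^{-q-1}k)$. For $q\ge0$, put $g_q=g_{\le q}-g_{\le q-1}$ and
$g_{>q}=g-g_{\le q}=\sum_{p>q}g_p$.

The multiplier of $g_{\le q}$ equals $1$ for $|\xi|\le3\pi\lambda_q$ and $0$ for
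$|\xi|\ge4\pi\lambda_q$. Hence the frequencies of $g_q$ satisfy
$\frac32\pi\lambda_q<|\xi|<4\pi\lambda_q$.

\subsection{Bernstein's and Agmon's inequalities}
Bernstein's inequalities \cite{BCD} state that, for $q\ge0$,
$1\le r\le\infty$, and an absolute constant $C_{\rm B}$,
\[
\|\nabla g_q\|_r\lesssim\lambda_q\|g_q\|_r,\qquad
\|g_q\|_\infty\le C_{\rm B}\lambda_q\|g_q\|_2 .
\]
They are not needed for Theorem~\ref{thm}, which uses only the following form of
Agmon's inequality.

\begin{Lemma}\label{le-X}
Let $w\in H^2$ be divergence free with zero mean, $\theta=\curl w$, and
$\lambda>0$. Then
\[
\max\left\{\lambda^2\|w\|_2,\ \lambda\|w\|_\infty,\ \lambda\|\theta\|_2,\
\|\nabla\theta\|_2\right\}\le
X_\lambda:=\left(\lambda^4\|w\|_2^2+\|\nabla\theta\|_2^2\right)^{1/2}.
\]
\end{Lemma}

\begin{proof}
Since $|\hat\theta|=|\xi||\hat w|$, we have
$X_\lambda^2=L^2\sum_\xi(\lambda^4+|\xi|^4)|\hat w(\xi)|^2$, which gives the
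three $L^2$ bounds. At most $(2R+1)^2-1\le8R^2$ points of $\Z^2$ satisfy
$0<|k|\le R$ when $R\ge1$. So the $j$-th nonzero frequency, in order of length,
has $|\xi|^2\ge4j/L^2$. By the Cauchy--Schwarz inequality,
\[
\|w\|_\infty^2\le\frac{X_\lambda^2}{L^2}\sum_{j\ge1}
\frac1{\lambda^4+(4j/L^2)^2}
\le\frac{X_\lambda^2}4\int_0^\infty\frac{ds}{\lambda^4+s^2}
=\frac{\pi X_\lambda^2}{8\lambda^2}.\qedhere
\]
\end{proof}

\section{Long time averages: intermittency, Kraichnan and Grashof numbers}
\label{sec-long}

Fix $T>0$. The time average of a function $F\ge0$ is
\[
\av F=\limsup_{t\to\infty}\frac1T\int_t^{t+T}F(\tau)\,d\tau .
\]
(The factor $1/T$ is missing from the displayed definition in \cite{CD}, but is
used in the computations there.) By H\"older's inequality,
$\av{F^\alpha}^{1/\alpha}$ is nondecreasing in $\alpha$.

Let $u$ be a solution with zero mean. Following \cite{CD}, its intermittency
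dimension $d$ is the supremum of those $s\in[0,2]$ for which
\begin{equation}\label{dim}
\Big\langle\sum_{q\ge0}\lambda_q^{2+s}\|u_q\|_\infty^2\Big\rangle
\le C_{\rm B}^{2-s}L^{-s}
\Big\langle\sum_{q\ge0}\lambda_q^4\|u_q\|_2^2\Big\rangle .
\end{equation}
The value $s=0$ qualifies by Bernstein's inequality. The Kraichnan and Grashof
numbers are
\[
\kappa_\eta=\left(\nu^{-2}L^{-d}\av{\|\Delta u\|_2^2}\right)^{\frac1{d+4}},
\qquad
G=\frac1{\nu^2\kappa_0^2}\limsup_{t\to\infty}\|f(t)\|_2 .
\]

\section{Definition of the determining wavenumber}\label{sec-def}

Fix $\sigma\in(0,2]$ and
\begin{equation}\label{c0}
0<c_0\le\tfrac12(1-2^{-\sigma}).
\end{equation}
This covers the choice in \cite{CD}, where $c_0$ is a sufficiently small
multiple of $(1-2^{-\sigma})^2$. Let $\omega=\curl u$. The wavenumber $\lb_u(t)$
is the smallest $\lambda_q$, $q\ge0$, such that at time $t$ the conditions
\begin{equation}\label{wave}
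\begin{split}
\|\nabla\omega_{\le q}\|_r&<c_0\nu\lambda_q^{3-2/r},\\
\|\omega_p\|_r&<c_0\nu\lambda_q^{2-2/r}\,2^{-\sigma(p-q)}
\qquad\text{for all }p>q
\end{split}
\end{equation}
both hold with $r=2$ or both hold with $r=\infty$. If there is no such $q$, then
$\lb_u(t)=\infty$. The choices $r=2$ and $r=\infty$ give the two wavenumbers of
\cite[Section~4]{CD}, and $\lb_u$ is their minimum, as it is there.

\section{Proof of Theorem \ref{thm}}\label{sec-pf}

Let $u$ and $v$ be solutions satisfying \eqref{low}, and put $w=u-v$ and
$\theta=\curl w$. The mean of $w$ is constant in time, so it is zero by
\eqref{low}. Subtracting the vorticity equations gives
$\theta_t+v\cdot\nabla\theta+w\cdot\nabla\omega=\nu\Delta\theta$, and therefore
\begin{equation}\label{ens}
\frac12\frac d{dt}\|\theta\|_2^2+\nu\|\nabla\theta\|_2^2=-I,\qquad
I:=\int_{\T^2}\theta\,w\cdot\nabla\omega\,dx .
\end{equation}

\subsection{The flux estimate}

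\begin{Lemma}\label{le-flux}
If $\lb=\lb_u(t)$ is finite, then
\begin{equation}\label{flux}
|I|\le\frac\nu2X_\lb^2
=\frac\nu2\left(\lb^4\|w\|_2^2+\|\nabla\theta\|_2^2\right).
\end{equation}
\end{Lemma}

\begin{proof}
Write $\lb=\lambda_q$, take $r\in\{2,\infty\}$ for which \eqref{wave} holds, and
let $\frac1r+\frac1{r^*}=\frac12$. In either case
$\|w\|_{r^*}\le\lb^{2/r-2}X_\lb$ by Lemma~\ref{le-X}. Since $\nabla\cdot w=0$,
\begin{equation}\label{split}
I=\int_{\T^2}\theta\,w\cdot\nabla\omega_{\le q}\,dx
-\int_{\T^2}\omega_{>q}\,w\cdot\nabla\theta\,dx .
\end{equation}
H\"older's inequality, \eqref{wave} and Lemma~\ref{le-X} now give
\[
\begin{split}
|I|&\le\|w\|_{r^*}\Big(\|\nabla\omega_{\le q}\|_r\|\theta\|_2
+\sum_{p>q}\|\omega_p\|_r\|\nabla\theta\|_2\Big)\\
&\le c_0\nu X_\lb\Big(\lb\|\theta\|_2
+\sum_{j\ge1}2^{-\sigma j}\|\nabla\theta\|_2\Big)
\le\frac{c_0\nu}{1-2^{-\sigma}}X_\lb^2 ,
\end{split}
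\]
and \eqref{flux} follows from \eqref{c0}.
\end{proof}

\subsection{End of the proof}
Since $3\pi>9$, Theorem~\ref{thm} follows from Lemma~\ref{le-flux} and the next
lemma, whose proof is the averaged Gr\"onwall argument of \cite{FMTT,JT}.

\begin{Lemma}\label{le-gr}
Assume \eqref{low}. Suppose that \eqref{flux} holds for almost all large $t$
with some measurable function $\lb(t)$ satisfying
$\av{\lb^4}^{1/4}<3\pi\lambda_Q$. Then $\|w(t)\|_2\to0$.
\end{Lemma}

\begin{proof}
Put $\kappa=3\pi\lambda_Q$, $y=\|\theta\|_2^2$ and $h=\|w_{\le Q}\|_2^2$, so
that $h(t)\to0$. Separating the frequencies $|\xi|\le\kappa$ from the rest, we
have
\begin{equation}\label{poin}
\|w\|_2^2\le\kappa^{-2}y+h,\qquad
\kappa^2y\le\|\nabla\theta\|_2^2+\kappa^4h .
\end{equation}
By \eqref{ens} and \eqref{flux},
$y'+\nu\|\nabla\theta\|_2^2\le\nu\lb^4\|w\|_2^2$. Hence
\begin{equation}\label{ode}
y'+\phi y\le\nu(\kappa^4+\lb^4)h,\qquad
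\phi:=\nu\kappa^{-2}(\kappa^4-\lb^4).
\end{equation}
As $\av{\lb^4}<\kappa^4$, there is $c>0$ such that $\int_t^{t+T}\phi\ge c$ for
all large $t$. For such $t$ we have $\int_t^{t+T}\lb^4\le\kappa^4T$, so the
integral of $-\phi$ over any subinterval of $[t,t+T]$ is at most
$\nu\kappa^2T$. Integrating \eqref{ode} yields
\[
y(t+T)\le e^{-c}y(t)+2\nu\kappa^4Te^{\nu\kappa^2T}\sup_{[t,t+T]}h .
\]
Since $y$ is continuous, iteration shows that it stays bounded as $t\to\infty$.
Then $\limsup y\le e^{-c}\limsup y$, so $y\to0$. Finally $\|w\|_2\to0$ by
\eqref{poin}.
\end{proof}

This completes the proof of Theorem~\ref{thm}.

\begin{Remark}
If $\sigma>1$ and $c_0$ is small enough in terms of $\sigma$, then $\bar\lb_4$
can be replaced by $\bar\lb_3$ in Theorem~\ref{thm}, and this exponent is optimal
by Theorem~\ref{thm-ex}. Indeed, \eqref{wave} and Bernstein's inequality then
give $\|\nabla\omega\|_r\le\frac\nu4\lb^{3-2/r}$, so that
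\[
|I|\le\tfrac\nu4\lb\|\theta\|_2X_\lb
\le\tfrac\nu4\left(\lb^3\|w\|_2\|\theta\|_2+\lb^2y+\|\nabla\theta\|_2^2\right).
\]
By \eqref{poin}, $\|w\|_2\|\theta\|_2\le\kappa^{-1}y+\kappa h$. In place of
\eqref{ode} we obtain
\[
y'+\nu\left(\kappa^2-\tfrac12\lb^2-\tfrac12\kappa^{-1}\lb^3\right)y
\le\nu(\kappa^4+\kappa\lb^3)h,
\]
and the same integration applies when $\bar\lb_3(u)<\kappa$. For $\sigma\le1$ we
do not decide the exponents $3\le\alpha<4$.
\end{Remark}

\section{Estimates of the number of determining modes}\label{sec-est}

\subsection{The bound by the Kraichnan number}
Lemma~\ref{le-gr} accepts any function $\lb(t)$ satisfying \eqref{flux}. To get
a constant that is uniform up to $d=0$ and $d=2$, we choose one adapted to
\eqref{dim}. The notation is that of Section~\ref{sec-pf}.

\begin{Lemma}\label{le-B}
Let $s\in[0,2]$ and $B^2=\sum_{p\ge0}\lambda_p^s\|\omega_p\|_\infty^2$. There is
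an absolute constant $C_1$ such that
\[
|I|\le C_1B\lambda_q^{-2-s/2}X_{\lambda_q}^2\qquad\text{for all }q\ge0 .
\]
\end{Lemma}

\begin{proof}
Write $X=X_{\lambda_q}$ and start from \eqref{split}. Because
$\nabla\cdot w=0$, we have the classical identities
\[
\theta w_1=\partial_1(w_1w_2)+\tfrac12\partial_2(w_2^2-w_1^2),\qquad
\theta w_2=\tfrac12\partial_1(w_2^2-w_1^2)-\partial_2(w_1w_2),
\]
in which the subscripts denote components. After an integration by parts, the
first integral in \eqref{split} is therefore bounded by a multiple of
\[
\|\nabla^2\omega_{\le q}\|_\infty\|w\|_2^2
\lesssim B\sum_{0\le p\le q}\lambda_p^{2-s/2}\,\lambda_q^{-4}X^2
\lesssim B\lambda_q^{-2-s/2}X^2 .
\]

The second integral is at most $\|\omega_{>q}w\|_2X$ in absolute value. Let
$w^{(p)}$ be the orthogonal projection of $w$ onto the frequencies
$|\xi|\le\pi\lambda_p$. Then
\[
\|w^{(p)}\|_2\le\lambda_q^{-2}X,\qquad
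\|w-w^{(p)}\|_2\le\lambda_p^{-2}\|\nabla\theta\|_2\le\lambda_p^{-2}X .
\]
The frequencies of $\omega_pw^{(p)}$ lie in the annulus
$\frac\pi2\lambda_p<|\xi|<5\pi\lambda_p$, and no point belongs to more than four
of these annuli. By Parseval's identity,
\[
\begin{split}
\|\omega_{>q}w\|_2
&\le2\Big(\sum_{p>q}\|\omega_pw^{(p)}\|_2^2\Big)^{1/2}
+\sum_{p>q}\|\omega_p(w-w^{(p)})\|_2\\
&\le B\lambda_q^{-s/2}\Big(2\lambda_q^{-2}+\sum_{p>q}\lambda_p^{-2}\Big)X
\le3B\lambda_q^{-2-s/2}X .
\end{split}
\]
Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-K}]
We may assume $\kappa_\eta<\infty$. Take $s\in[0,d]$ satisfying \eqref{dim} and
so close to $d$ that
$\nu^{-2}L^{-s}\av{\|\Delta u\|_2^2}\le(2\kappa_\eta)^{s+4}$. By Bernstein's
inequality and \eqref{dim},
\[
\av{B^2}\lesssim L^{-s}\av{\|\Delta u\|_2^2}\lesssim\nu^2\kappa_\eta^{s+4}.
\]
In particular $B(t)$ is finite for almost all large $t$. Let $\lb(t)$ be the
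smallest $\lambda_q$, $q\ge0$, with $C_1B(t)\lambda_q^{-2-s/2}\le\nu/2$. Then
\eqref{flux} holds by Lemma~\ref{le-B}. By minimality, either $\lb=\lambda_0$ or
$\lb^{s+4}\lesssim\nu^{-2}B^2$. Since $\frac4{s+4}\le1$, H\"older's inequality in
time gives
\[
\av{\lb^4}\le\lambda_0^4+C_2\av{\nu^{-2}B^2}^{\frac4{s+4}}
\le\lambda_0^4+(C\kappa_\eta)^4
\]
with absolute constants $C_2$ and $C$. If $Q\geq 0$ and
$\lambda_Q\ge C\kappa_\eta$, the right side is at most $2\lambda_Q^4$, and
Lemma~\ref{le-gr} applies.
\end{proof}

The truncation $u_{\le Q}$ involves $N\lesssim4^Q$ modes. Taking the least $Q$
allowed by Theorem~\ref{thm-K} proves the first inequality in \eqref{N}.

\subsection{The bound by the Grashof number}
The second inequality in \eqref{N} is standard. Let
$T\ge(\nu\kappa_0^2)^{-1}$ and $G<\infty$. Testing \eqref{nse} with $-\Delta u$
gives
\[
\frac d{dt}\|\omega\|_2^2+\nu\|\Delta u\|_2^2\le\nu^{-1}\|f\|_2^2 .
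\]
As $\|\Delta u\|_2\ge\kappa_0\|\omega\|_2$, it follows that
$\limsup_{t\to\infty}\|\omega\|_2\le\nu\kappa_0G$. Integrating the same
inequality over $[t,t+T]$, we get
$\av{\|\Delta u\|_2^2}\le2\nu^2\kappa_0^4G^2$. Hence
$(\kappa_\eta/\kappa_0)^{d+4}\le2G^2$, as required.

\section{Proof of Theorem \ref{thm-ex}}\label{sec-ex}

We switch on a Kolmogorov flow with vorticity amplitude proportional to $b(t)$
in short pulses. The growth of a perturbation is controlled from below by
$\int b\,dt$, while the wavenumber is at most of order $1+b^{1/3}$. Shortening
the pulses at fixed integral preserves the growth and makes their contribution
to $\av{\lb^\alpha}$ small for $\alpha<3$.

The three-term recurrence below goes back to Meshalkin and Sinai \cite{MS}, and
$H$ is the combination of enstrophy and energy familiar from the stability
theory of this flow. The passage from a solution of the linearized equation to
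two solutions with one force is known as Golovkin's trick; see \cite{DM}.

\subsection{The linearized equation}
Let $m=4\pi\lambda_Q$ and $\gamma=\nu m^2$. For a smooth function $b(t)\ge0$ put
\[
U=\frac{2b(t)}m(\sin2mx_2,\,0),\qquad\Omega=\curl U=-4b(t)\cos2mx_2 .
\]
Let $W$ be the divergence-free field with zero mean whose curl is
\[
\Theta=\sum_{j\in\Z}a_j(t)\cos\zeta_j,\qquad\zeta_j=mx_1+2jmx_2 .
\]
Set $\mu_j=1+4j^2$ and $\rho_j=1-4/\mu_j$. Thus $\rho_0=-3$,
$\rho_{\pm1}=\frac15$, and $\frac15\le\rho_j<1$ for $j\ne0$. The second component
of $W$ is $\sum_j(m\mu_j)^{-1}a_j\sin\zeta_j$, so
\[
U\cdot\nabla\Theta+W\cdot\nabla\Omega
=-2b\sin(2mx_2)\sum_j\rho_ja_j\sin\zeta_j .
\]
Since $2\sin(2mx_2)\sin\zeta_j=\cos\zeta_{j-1}-\cos\zeta_{j+1}$, the linearized
vorticity equation
\begin{equation}\label{lin}
\Theta_t+U\cdot\nabla\Theta+W\cdot\nabla\Omega=\nu\Delta\Theta
\end{equation}
is equivalent to
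\begin{equation}\label{rec}
a_j'=-\gamma\mu_ja_j+b\,(\rho_{j+1}a_{j+1}-\rho_{j-1}a_{j-1}).
\end{equation}
Take $a_0(0)=1$ and $a_j(0)=0$ for $j\ne0$. For each $l\ge0$, the coupling in
\eqref{rec} is a bounded operator for the norm whose square is
$E_l=\sum_j\mu_j^la_j^2$. So there is a unique global solution, and all $E_l$
are finite. By uniqueness, $a_{-j}=(-1)^ja_j$.

Consider $H=\sum_j\rho_ja_j^2$. The terms containing $b$ cancel in $H'$, and
$(\mu_j-1)\rho_j\ge0$ for every $j$. Therefore
$H'=-2\gamma\sum_j\mu_j\rho_ja_j^2\le-2\gamma H$. As $H(0)<0$, we have $H<0$ at
all times, that is,
\begin{equation}\label{cone}
\sum_{j\ne0}\rho_ja_j^2<3a_0^2 .
\end{equation}
Thus $a_0$ never vanishes, and
\begin{equation}\label{cone2}
a_0>0,\qquad|\rho_2a_2|\le2a_0,\qquad E_0\le16a_0^2 .
\end{equation}
The equations for $j=0$ and $j=1$ read
\[
a_0'=-\gamma a_0+\tfrac25ba_1,\qquad
a_1'=-5\gamma a_1+b\,(3a_0+\rho_2a_2),
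\]
where $a_0\le3a_0+\rho_2a_2\le5a_0$. Hence $a_1\ge0$, and $z=a_0+a_1$ satisfies
\begin{equation}\label{z}
a_0\le z\le5a_0,\qquad\left(\tfrac25b-5\gamma\right)z\le z'\le5bz .
\end{equation}

\subsection{Choice of the pulses}
Fix $\beta\in C_c^\infty(0,1)$ with $\beta\ge0$ and
$\int\beta=M:=\frac{25}2\gamma T$, and let $0<\tau<T$. We define $b$ successively
on the intervals $[nT,(n+1)T]$, $n\ge0$, by
\[
b(t)=
\begin{cases}
\tau^{-1}\beta\big((t-nT)/\tau\big)&\text{if }z(nT)\le1,\\
0&\text{if }z(nT)>1 .
\end{cases}
\]
By \eqref{z}, the ratio $z((n+1)T)/z(nT)$ lies in $[1,e^{5M}]$ in the first case
and in $[e^{-5\gamma T},1]$ in the second. Since $z(0)=1$, induction gives
$e^{-5\gamma T}\le z(nT)\le e^{5M}$. Using \eqref{z} within each interval, we
find
\[
e^{-10\gamma T}\le z(t)\le e^{5M}\qquad\text{for all }t\ge0 .
\]
So $a_0$ is bounded away from zero, which gives $\inf_t\|W(t)\|_2>0$, and $E_0$
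is bounded by \eqref{cone2}. Since $b$ is bounded, \eqref{rec} also yields
\[
E_l'\le-2\gamma E_{l+1}+A_lE_l\le-\gamma E_l+\tilde A_lE_0,
\]
with constants $A_l$, $\tilde A_l$ independent of $t$. Thus every $E_l$ is
bounded. It follows that all space derivatives of $W$ are bounded on
$\T^2\times[0,\infty)$, and by \eqref{lin} so are all mixed derivatives.

\subsection{The two solutions and their wavenumbers}
For $\varepsilon>0$ let
\[
u=U+\varepsilon W,\qquad v=U-\varepsilon W,\qquad
f=U_t-\nu\Delta U+\varepsilon^2W\cdot\nabla W .
\]
The force has zero mean and is bounded with all its derivatives. The field
$W_t+U\cdot\nabla W+W\cdot\nabla U-\nu\Delta W$ has zero mean and, by
\eqref{lin}, zero curl, so it is a gradient. As $U\cdot\nabla U=0$, both $u$ and
$v$ solve \eqref{nse} with the force $f$. All their frequencies satisfy
$|\xi|\ge m=4\pi\lambda_Q$, whence $u_{\le Q}=v_{\le Q}=0$. Moreover
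$\|u-v\|_2=2\varepsilon\|W\|_2$ is bounded away from zero.

It remains to choose $\varepsilon$ and $\tau$. The constants $K_i$ below do not
depend on $\varepsilon$, $\tau$ or $t$. Let
$S(g)=\sum_{p\ge0}4^p\|g_p\|_\infty$ and $\omega=\Omega\pm\varepsilon\Theta$. By
Bernstein's inequality and $\sigma\le2$,
\[
\|\nabla\omega_{\le q}\|_\infty\lesssim\frac{S(\omega)}L,\qquad
2^{\sigma(p-q)}\|\omega_p\|_\infty\le4^{-q}S(\omega)
\le\frac{S(\omega)}{L\lambda_q}\quad(p>q\geq0).
\]
So \eqref{wave} holds with $r=\infty$ as soon as $\lambda_q^3>K_1S(\omega)$. We
have $S(\Omega)\le K_2b$, and $S(\Theta)$ is bounded in time. Given $\tau$,
choose $\varepsilon$ so that $K_1\varepsilon\sup_tS(\Theta)<\lambda_0^3$. Then
\eqref{wave} holds whenever $\lambda_q^3\ge\lambda_0^3+K_1K_2b(t)$.

Consequently $\lb_u=\lb_v=\lambda_0$ outside the set $\bigcup_n[nT,nT+\tau]$,
and $\lb_u,\lb_v\le K_3\tau^{-1/3}$ on it. Every interval of length $T$ meets
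this set in measure at most $\tau$. Therefore
\[
\av{\lb_u^\alpha},\ \av{\lb_v^\alpha}
\le\lambda_0^\alpha+K_3^\alpha T^{-1}\tau^{1-\alpha/3}.
\]
Since $\alpha<3$, this is at most $(2\lambda_0)^\alpha$ for small $\tau$, and
Theorem~\ref{thm-ex} is proved. \qed

\end{document}
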